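\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GT}{\widetilde{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Orderability of Dehn Fillings by Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

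\begin{abstract}
We give a short proof of Gao's theorem that a simple positive real root of the Alexander polynomial of a longitudinally rigid knot exterior yields an interval of Dehn fillings with left-orderable fundamental group. The root determines an affine representation of the $0$-filling. A cup product calculation shows that this representation is a transverse intersection point for a Heegaard splitting, so it persists when the slope is changed slightly. The argument gives slopes of both signs, and needs longitudinal rigidity only at the slope $0$. It also gives a two-sided version of Gao's theorem on real embeddings of trace fields.
\end{abstract}

\maketitle

\section{Introduction}

A left-order on a group is a total order preserved by left multiplication. A closed $3$-manifold is called \emph{orderable} if its fundamental group is nontrivial and has a left-order. The L-space conjecture of Boyer, Gordon and Watson \cite{BGW} predicts that the orderable irreducible $\Q$-homology $3$-spheres are exactly those which are not L-spaces.

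A standard source of left-orders is the universal cover $\GT$ of $G=\PSL_2\R$. By work of Boyer, Rolfsen and Wiest \cite{BRW}, one nontrivial $\GT$ representation suffices to order an irreducible $3$-manifold. We construct such representations for the Dehn fillings $M(r)$ of a $\Q$-homology solid torus $M$, where $r$ is close to the slope $0$ of the homological longitude.

\subsection{Extension loci}
Culler and Dunfield \cite{CD} call $M$ \emph{longitudinally rigid} if it is irreducible and no positive dimensional component of the $\PSL_2\CC$ character variety of $M(0)$ contains an irreducible character. For such $M$, they used their translation extension locus to obtain orderable fillings from simple roots of the Alexander polynomial $\Delta_M$ on the unit circle. Herald and Zhang \cite{HZ} removed the rigidity hypothesis from that result for $\Z$-homology solid tori. Gao introduced the holonomy extension locus and used it to treat real roots. She reports that Boyer obtained the following theorem independently.

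\begin{theorem}[{\cite[Theorem 5.1]{Gao}}]\label{GaoThm}
Let $M$ be a longitudinally rigid $\Q$-homology solid torus such that $\Delta_M$ has a simple positive real root $\xi\neq1$. Then, for some $a>0$, all rational slopes in one of the intervals $(-a,0]$, $[0,a)$ give orderable fillings.
\end{theorem}

Gao's proof starts from the deformation theory of Heusener and Porti \cite{HP}, which produces an arc of irreducible representations by solving an infinite sequence of obstruction equations. The arc is lifted to $\GT$ and mapped to the holonomy extension locus, and its image is then shown to be neither constant nor horizontal. In \cite[Section 7]{Gao} she asks whether rigidity can be dropped, in particular whether the adjoint $H^1$ of $M(0)$ vanishes at the nonabelian reducible representation attached to $\xi$. She also asks whether the interval can be taken two-sided. Le \cite{Le} showed, by the same deformation theory, that this vanishing can replace rigidity in Theorem \ref{GaoThm}, and verified it for a family of two-bridge knots.

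\subsection{Main results}
We prove Theorem \ref{GaoThm} in the following form, which answers these questions.

\begin{customthm}{\ref{Alex}}
Let $M$ be an irreducible $\Q$-homology solid torus such that $\Delta_M$ has a simple positive real root $\xi\ne1$. Then there is $a>0$ such that $M(r)$ is orderable for all rational $r$ with $0<|r|<a$. If $M(0)$ is prime, and in particular if $M$ is longitudinally rigid, then $M(0)$ is orderable as well.
\end{customthm}

The proof has two steps. Proposition \ref{twist} says that an infinitesimally rigid $\GT$ representation of $M(0)$ survives a small change of slope; its proof is a dimension count and the implicit function theorem. Lemma \ref{affine} says that a simple root provides such a representation; its proof is Poincar\'e duality. We use no deformation theorem, extension locus or translation number. Characters appear only at the slope $0$, where we must use the definition of longitudinal rigidity.

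The same proposition gives Gao's other application of the locus, \cite[Theorem 6.1]{Gao}, again with a two-sided interval in place of a one-sided one.

\begin{customthm}{\ref{Galois}}
Let $M$ be a hyperbolic $\Z$-homology solid torus such that $M(0)$ is hyperbolic and fibers over the circle with fiber of genus $2$. Suppose that the quaternion algebra of $M(0)$ splits at some real embedding of its trace field. Then there is $a>0$ such that $M(r)$ is orderable for all rational $r\in(-a,a)$.
\end{customthm}

The ingredients have classical sources. Viewing representations as intersection points for a Heegaard splitting is Casson's idea \cite{AM}. We move one side by a twist flow of the kind studied by Goldman \cite{Go86}, and treating the slope as a real parameter follows Thurston's hyperbolic Dehn filling. The affine representation is due to Burde \cite{Bu} and de Rham \cite{dR}. Computing its cohomology through a triangular filtration and cup products is the method of Heusener, Porti and Su\'arez \cite{HPS,HP}, who work on $M$. The simplification here comes from working on the closed manifold $M(0)$, where the cohomology vanishes, and solving the filling equation directly.

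\section{Background}

All $3$-manifolds are compact, connected and orientable. Throughout, $M$ is a $\Q$-homology solid torus, that is, the exterior of a knot in a $\Q$-homology $3$-sphere. Fix an epimorphism $\phi:\pi_1(M)\to\Z$ and a basis $\mu,\lambda$ of $\pi_1(\partial M)$ with $\phi(\lambda)=0$. Then $k=\phi(\mu)$ is nonzero. The filling $M(p/q)$ kills $\mu^p\lambda^q$. Put
\[
N=M(0),\qquad \Gamma=\pi_1(N).
\]
The map $\phi$ descends to $\Gamma$ and spans $H^1(N;\R)$. Let $\Lambda=\R[t^{\pm1}]$, with $\gamma$ acting as $t^{\phi(\gamma)}$. Up to a unit, $\Delta_M$ is the order of the torsion $\Lambda$-module $H_1(M;\Lambda)$.

\subsection{Orderability}
We use two standard theorems.

\begin{theorem}[{\cite[Theorem 1.1]{BRW}}]\label{BRWthm}
A closed irreducible $3$-manifold is orderable if its fundamental group has a nontrivial homomorphism to a left-orderable group.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{GL}}]\label{GLthm}
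An irreducible $3$-manifold with torus boundary has at most three reducible Dehn fillings.
\end{theorem}

\subsection{Twisted cohomology}
Let $V$ be a $\Gamma$-module. In low degrees, the coboundary and cup product of group cochains are
\begin{gather*}
\delta x(\gamma)=\gamma x-x,\qquad
\delta f(\gamma,\eta)=\gamma f(\eta)-f(\gamma\eta)+f(\gamma),\\
(f\cup f')(\gamma,\eta)=f(\gamma)\otimes\gamma f'(\eta).
\end{gather*}
The natural map $H^i(\Gamma;V)\to H^i(N;V)$ respects cup products, is bijective for $i\le1$, and is injective for $i=2$. For a finite dimensional real representation $V$, Poincar\'e duality says that the cup product pairs $H^i(N;V)$ perfectly with $H^{3-i}(N;V^*)$.

For any group, a $1$-cocycle which vanishes on some elements that act trivially descends to the quotient by their normal closure.

\subsection{The group $\GT$}
The group $\GT$ is a subgroup of $\mathrm{Homeo}^+(\R)$, so it is left-orderable. Its Lie algebra is $\g=\mathfrak{sl}_2(\R)$. A representation into $G$ or $\GT$ makes $\g$ a module by the adjoint action, and the Killing form identifies this module with its dual.

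Recall that $\exp:\g\to\GT$ is a local diffeomorphism at $X$ unless $\ad X$ has an eigenvalue in $2\pi i\Z\setminus\{0\}$.

\begin{definition}
An element $A_0\in\GT$ is \emph{exp-regular} if $A_0=\exp X$ for some $X$ at which $\exp$ is a local diffeomorphism.
\end{definition}

In this case we fix a smooth local inverse $\log$ near $A_0$, and set $A^s=\exp(s\log A)$ for $A$ near $A_0$ and $s\in\R$. This is smooth in $(A,s)$, and $s\mapsto A^s$ is a one-parameter subgroup with $A^1=A$.

\section{Twisting a Heegaard splitting}

In this section we solve the equation $\lambda=\mu^{-r}$ for all small real $r$.

\begin{proposition}\label{twist}
Suppose that $M$ is irreducible, and that $\rho:\Gamma\to\GT$ is a representation such that $\rho(\mu)$ is exp-regular and
\[
H^0(N;\g)=H^1(N;\g)=0.
\]
Then there is $a>0$ such that $M(r)$ is orderable for all rational $r$ with $0<|r|<a$.
\end{proposition}

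\begin{proof}
Choose a Heegaard splitting $M=C\cup_\Sigma W$, where $W$ is a handlebody of genus $g$, and $C$ is a collar of $\partial M$ with $g-1$ one-handles attached inside a disc. Choose standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma)$ so that $a_1,b_1$ lie outside this disc and represent $\mu,\lambda$, while $b_2,\dots,b_g$ are the belt circles of the one-handles. Then $\pi_1(M)$ is obtained from the free group $\pi_1(W)$ by killing $b_2,\dots,b_g$, and $\Gamma$ by killing $b_1$ as well. In particular $\pi_1(\Sigma)$ surjects onto $\Gamma$, and we regard $\rho$ as a point of
\[
R=\Hom(\pi_1(\Sigma),\GT)=\Big\{(A_1,B_1,\dots,A_g,B_g)\in\GT^{2g}\ \Big|\ \prod_i[A_i,B_i]=1\Big\}.
\]

Identify the tangent spaces of $\GT$ with $\g$ by right translation. The derivative of $\prod[A_i,B_i]$ at $\rho$ is then the cellular coboundary $\g^{2g}\to\g$ of $\Sigma$, as in \cite{Go84}. Its kernel is $Z^1(\pi_1(\Sigma);\g)$. Its cokernel is $H^2(\Sigma;\g)$, which is dual to $H^0(\Sigma;\g)=H^0(N;\g)=0$. So near $\rho$ the set $R$ is a manifold of dimension $6g-3$.

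Consider the following submanifolds of $R$, each of dimension $3g$:
\begin{align*}
P&=\Hom(\pi_1(W),\GT)\cong\GT^g,\\
Q_r&=\{(A_1,A_1^{-r},A_2,1,\dots,A_g,1)\mid A_i\text{ near }\rho(a_i)\},\qquad r\in\R.
\end{align*}
The set $Q_r$ lies in $R$ because $A_1$ commutes with $A_1^{-r}$. It varies smoothly with $r$, and $\rho\in P\cap Q_0$.

A vector tangent to both $P$ and $Q_0$ at $\rho$ is a cocycle on $\pi_1(W)$ vanishing on $b_1,\dots,b_g$, hence a cocycle on $\Gamma$. By hypothesis $Z^1(\Gamma;\g)\cong\g$ has dimension $3$. Therefore $T_\rho P+T_\rho Q_0$ has dimension at least $6g-3$, that is, $P$ and $Q_0$ are transverse at $\rho$. By the implicit function theorem there are points $\rho_r\in P\cap Q_r$ for all small $r$, with $\rho_r\to\rho$ as $r\to0$.

Each $\rho_r$ is a representation of $\pi_1(W)$ killing $b_2,\dots,b_g$, hence of $\pi_1(M)$, and it satisfies $\rho_r(\lambda)=\rho_r(\mu)^{-r}$. For $r=p/q$ we get
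\[
\rho_r(\mu^p\lambda^q)=\rho_r(\mu)^{p-qr}=1,
\]
so $\rho_r$ descends to $\pi_1(M(r))$. Since $H^0(N;\g)=0$, the representation $\rho$ is nontrivial, and so is $\rho_r$ for small $r$. By Theorem \ref{GLthm}, $M(r)$ is irreducible for all small $r\ne0$. Now apply Theorem \ref{BRWthm}.
\end{proof}

\section{Simple Alexander roots and orderability}

\begin{theorem}\label{Alex}
Let $M$ be an irreducible $\Q$-homology solid torus such that $\Delta_M$ has a simple positive real root $\xi\ne1$. Then there is $a>0$ such that $M(r)$ is orderable for all rational $r$ with $0<|r|<a$. If $M(0)$ is prime, and in particular if $M$ is longitudinally rigid, then $M(0)$ is orderable as well.
\end{theorem}

Fix such a root $\xi$ and put $\alpha(\gamma)=\xi^{\phi(\gamma)}$. Write $\R_\xi$ and $\R_{1/\xi}$ for the line $\R$ with $\Gamma$ acting by $\alpha$ and by $\alpha^{-1}$. The simplicity of the root is used only in the next lemma.

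\begin{lemma}\label{simple}
The spaces $H^1(N;\R_\xi)$ and $H^2(N;\R_\xi)$ are one dimensional. If the cocycle $\beta:\Gamma\to\R_\xi$ spans the first, then $\phi\cup\beta$ spans the second.
\end{lemma}

\begin{proof}
Let $V_j=\Lambda/(t-\xi)^j$ for $j=1,2$, so that $V_1=\R_\xi$. Since $\xi^k\ne1$, both $t-1$ and $t^k-1$ are invertible on $V_j$. For a cocycle $f:\pi_1(M)\to V_j$, the relation $\mu\lambda=\lambda\mu$ gives $(t^k-1)f(\lambda)=0$. So $f(\lambda)=0$ and $f$ descends to $\Gamma$. Also $H_0(M;\Lambda)=\Lambda/(t-1)$ and $\Ext^1_\Lambda(\Lambda/(t-1),V_j)=0$. The universal coefficient theorem over the principal ideal domain $\Lambda$ now gives
\[
H^1(\Gamma;V_j)=H^1(M;V_j)=\Hom_\Lambda(H_1(M;\Lambda),V_j).
\]
As $\xi$ is a simple root, the $(t-\xi)$-primary summand of $H_1(M;\Lambda)$ is $V_1$. Hence this space is one dimensional for both $j=1$ and $j=2$.

Since $H^0(\Gamma;V_1)=0$, the extension $0\to V_1\to V_2\to V_1\to0$ gives an exact sequence
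\[
0\to H^1(\Gamma;V_1)\to H^1(\Gamma;V_2)\to H^1(\Gamma;V_1)\xrightarrow{\ \partial\ }H^2(\Gamma;V_1).
\]
Counting dimensions, $\partial$ is injective. Put $\varepsilon=(t-\xi)/\xi$, and take the inclusion $V_1\to V_2$ to be multiplication by $\varepsilon$. An element $\gamma$ acts on $V_2=\R\oplus\R\varepsilon$ as $\alpha(\gamma)(1+\phi(\gamma)\varepsilon)$, so $\partial[\beta]=[\phi\cup\beta]$. This class is therefore nonzero in $H^2(\Gamma;\R_\xi)\subset H^2(N;\R_\xi)$.

Finally, $H^0(N;\R_\xi)=0$ and $H^3(N;\R_\xi)\cong H^0(N;\R_{1/\xi})^*=0$. Since $\chi(N)=0$, the spaces $H^1(N;\R_\xi)$ and $H^2(N;\R_\xi)$ have the same dimension.
\end{proof}

The cocycle condition on $\beta$ says that
\[
\rho(\gamma)=\pm\,\alpha(\gamma)^{-1/2}\begin{pmatrix}\alpha(\gamma)&\beta(\gamma)\\0&1\end{pmatrix}
\]
is a representation of $\Gamma$ into the upper triangular subgroup $B\subset G$.

\begin{lemma}\label{affine}
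For this representation, $H^0(N;\g)=H^1(N;\g)=0$.
\end{lemma}

\begin{proof}
Use the basis
$e_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$e_0=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$e_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$
of $\g$. With $\alpha,\beta$ evaluated at $\gamma$, the action of $\gamma$ is
\[
e_+\mapsto\alpha e_+,\qquad e_0\mapsto e_0-2\beta e_+,\qquad
e_-\mapsto\alpha^{-1}(e_-+\beta e_0-\beta^2e_+).
\]
Thus $\delta e_+=(\alpha-1)e_+$ and $\delta e_0=-2\beta e_+$. By Lemma \ref{simple}, these form a basis of the space of cocycles with values in $\R e_+\cong\R_\xi$. The $e_-$ component of $\delta e_-$ is $\alpha^{-1}-1\neq0$. So the three coboundaries are independent, and $H^0(N;\g)=0$.

Now let $z=ve_++ue_0+we_-$ be a cocycle, where $v,u,w$ are regarded as cochains with values in $\R_\xi,\R,\R_{1/\xi}$. We remove the components one at a time.

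The $e_-$ and $e_0$ components of $\delta z=0$ read
\[
\delta w=0,\qquad \delta u+\beta\cup w=0.
\]
Hence $[\phi\cup\beta]\cup[w]=0$ in $H^3(N;\R)$. Since $[\phi\cup\beta]$ spans $H^2(N;\R_\xi)$, Poincar\'e duality forces $[w]=0$. After subtracting a multiple of $\delta e_-$ from $z$, we may assume $w=0$.

Now $\delta u=0$, so $u=c\phi$ for some $c\in\R$. The $e_+$ component of $\delta z=0$ reads
\[
\delta v=2c\,\beta\cup\phi.
\]
Since $[\beta\cup\phi]=-[\phi\cup\beta]\ne0$, we have $c=0$. So $z$ takes values in $\R e_+$, and is a combination of $\delta e_+$ and $\delta e_0$.
\end{proof}

The last lemma is needed only for the slope $0$. Its proof follows that of \cite[Lemma 5.2]{Gao}, and like that proof it uses Zentner's theorem \cite[Theorem 9.4]{Ze}: the fundamental group of a $\Z$-homology $3$-sphere other than $S^3$ has an irreducible $\SL_2\CC$ representation.

\begin{lemma}\label{prime}
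If $M$ is longitudinally rigid, then $N$ is prime.
\end{lemma}

\begin{proof}
Otherwise $N=Y_1\#Y_2$, where $b_1(Y_1)=1$ and $Y_2\ne S^3$ is a $\Q$-homology sphere. There is a nontrivial representation $\sigma:\pi_1(Y_2)\to\PSL_2\CC$. Indeed, take one with cyclic image if $H_1(Y_2;\Z)\ne0$, and use Zentner's theorem if not. After conjugating, some $\sigma(y)$ does not fix $\infty$. For $s\in\CC\setminus\{0\}$, extend $\sigma$ to $\Gamma=\pi_1(Y_1)*\pi_1(Y_2)$ by sending $x\in\pi_1(Y_1)$ to $\pm\left(\begin{smallmatrix}1&s\phi(x)\\0&1\end{smallmatrix}\right)$. These representations have no global fixed point on $P^1(\CC)$, so they are irreducible. If $\phi(x)\neq0$, the squared trace of the image of $xy$ is a nonconstant polynomial in $s$. So $N$ has infinitely many irreducible characters, and some of them lie on a component of positive dimension. This contradicts longitudinal rigidity.
\end{proof}

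\begin{proof}[Proof of Theorem \ref{Alex}]
The group $B$ is connected and simply connected, so its inclusion in $G$ lifts to a homomorphism $B\to\GT$. In this way we regard $\rho$ as a $\GT$ representation. Every element of $B$ is $\exp X$ for a real upper triangular $X$, and $\ad X$ then has real eigenvalues. So $\rho(\mu)$ is exp-regular. Lemma \ref{affine} and Proposition \ref{twist} give the first assertion.

If $N$ is prime, then either $N=S^1\times S^2$ and $\Gamma=\Z$, or $N$ is irreducible and Theorem \ref{BRWthm} applies to $\phi:\Gamma\to\Z$. In both cases $N$ is orderable. Lemma \ref{prime} completes the proof.
\end{proof}

\begin{remark}
Some hypothesis is needed at the slope $0$. Let $N$ be the connected sum of the $0$-surgery on the figure-eight knot and the Poincar\'e sphere. By \cite{My}, a generator of $H_1(N;\Z)$ is represented by a knot with hyperbolic exterior $M$. Then $\Delta_M=t^2-3t+1$ has simple positive roots, but $M(0)=N$ has torsion in its fundamental group.
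\end{remark}

\section{Real places and orderability}

Suppose $N$ is hyperbolic. Its holonomy lifts to $\SL_2\CC$ \cite[Proposition 3.1.1]{CS}, so we may regard $\Gamma$ as a subgroup of $\SL_2\CC$. The traces of its elements generate the trace field $K$. The $K$-span $D$ of $\Gamma$ is a quaternion algebra with $D\otimes_K\CC=M_2(\CC)$ \cite[Section 3.2]{MR}. It \emph{splits} at an embedding $\sigma:K\to\R$ if $D\otimes_\sigma\R\cong M_2(\R)$.

\begin{theorem}\label{Galois}
Let $M$ be a hyperbolic $\Z$-homology solid torus such that $M(0)$ is hyperbolic and fibers over the circle with fiber of genus $2$. Suppose that the quaternion algebra of $M(0)$ splits at some real embedding of its trace field. Then there is $a>0$ such that $M(r)$ is orderable for all rational $r\in(-a,a)$.
\end{theorem}

We need two classical results. Weil's rigidity theorem \cite{We} states that $H^1(N;\mathfrak{sl}_2(\CC))=0$ for the holonomy of a closed hyperbolic $3$-manifold. The Milnor--Wood inequality states that a $G$ representation of a closed surface group of genus $h\geq2$ has Euler number at most $2h-2$ in absolute value, and by Goldman's theorem equality holds only for discrete faithful representations; see \cite{Go88}. The Euler number argument below is Gao's.

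\begin{proof}[Proof of Theorem \ref{Galois}]
The splitting embeds $\Gamma$ in $\SL_2\R$. As $\Gamma$ is torsion-free, the induced representation $\bar\rho:\Gamma\to G$ is faithful. Let $D_0\subset D$ be the subspace of elements of trace zero. Then
\[
H^i(N;D_0)\otimes_K\CC=H^i(N;\mathfrak{sl}_2(\CC)),\qquad
H^i(N;D_0)\otimes_\sigma\R=H^i(N;\g).
\]
The first space vanishes for $i=0$ because the holonomy is nonelementary, and for $i=1$ by Weil's theorem. Hence $H^0(N;\g)=H^1(N;\g)=0$.

The obstruction to lifting $\bar\rho$ to $\GT$ is its Euler class $e\in H^2(N;\Z)$. Since $H_1(N;\Z)=\Z$, this class is determined by its value on the fiber $S$. That value is even because $\bar\rho$ lifts to $\SL_2\R$, so it is $0$ or $\pm2$. If it were $\pm2$, then $\bar\rho(\pi_1(S))$ would be a cocompact Fuchsian group. Such a group has finite index in its normalizer, whereas $\bar\rho(\pi_1(S))$ is normal of infinite index in $\bar\rho(\Gamma)$. So $e=0$, and $\bar\rho$ has a lift $\rho$.

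Every element of $G$ is the exponential of a matrix whose eigenvalues are either real or $\pm i\theta$ with $0<\theta<\pi$. So every element of $G$ has an exp-regular lift. Since $M$ is a $\Z$-homology solid torus, $\phi(\mu)=\pm1$. Replacing $\rho(\gamma)$ by $\rho(\gamma)\zeta^{\phi(\gamma)}$ for a suitable central $\zeta\in\GT$, we may therefore assume that $\rho(\mu)$ is exp-regular.

Both $M$ and $N$ are irreducible, being hyperbolic. Proposition \ref{twist} handles the small slopes $r\ne0$, and Theorem \ref{BRWthm} applied to $\phi$ handles $r=0$.
\end{proof}

\section{Remaining Problems}

\begin{enumerate}
\item[1)] Does Theorem \ref{Alex} hold for positive real roots of odd multiplicity? Lemma \ref{simple} fails for multiple roots, so one would need a substitute for transversality, such as a local intersection number.
\item[2)] Dunfield conjectures that the fibering hypothesis in Theorem \ref{Galois} is unnecessary \cite[Conjecture 1]{Gao}. Our proof uses it only to show that $e=0$. How should one order the nearby fillings when $e\neq0$ and $\bar\rho(\mu)$ is hyperbolic?
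\end{enumerate}

\end{document}
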